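\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simplicity and free fusions]{Simplicity of the automorphism groups of free fusions of homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

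\begin{abstract}
We introduce a monotonicity condition on stationary independence relations which holds whenever independence is given by shortest paths, for instance in the random poset and in metric spaces with values in an ordered monoid. Under this condition and an archimedean one, an automorphism that moves a single point to an independent point generates the whole automorphism group as a normal subgroup, unless the structure is a pure set. We deduce that every free fusion of such structures, structures with a free independence relation, and dense linear orders has a simple automorphism group, with exactly two exceptions: the pure set and $(\QQ,<)$.
\end{abstract}

\maketitle

\section{Introduction}

Which homogeneous structures have a simple automorphism group? The pure set does not, and by Higman~\cite{Hig} neither does $(\QQ,<)$. The random graph does (Truss~\cite{Tru}), and so does the random poset (Glass, McCleary and Rubin~\cite{GMR}). Macpherson and Tent~\cite{MacTen} adapted a Baire category argument of Lascar~\cite{Las} to all transitive free amalgamation classes.

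Tent and Ziegler~\cite{TenZie} divided the problem into two parts. The first is general: in the presence of a stationary independence relation, an automorphism that moves \emph{every} type over \emph{every} finite set maximally generates the group as a normal subgroup. This was extended to order and tournament expansions by Calderoni, Kwiatkowska and Tent~\cite{CKT}, and to asymmetric independence relations by Li~\cite{Li}. The second part is to find such an automorphism in each nontrivial normal subgroup. There is a general method for free independence relations~\cite{TenZie,BSWY}. Otherwise the arguments have depended on the structure. The bounded Urysohn space is treated in~\cite{TenZieb}, and certain finite-valued generalised metric spaces are treated by Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler~\cite{EHKLZ}. For the ordered random poset, \cite{CKT} leaves the Tent--Ziegler framework and follows~\cite{GMR}. The authors of~\cite{CKT} also point out the difficulty of a uniform treatment of fusions.

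This article is about the second part. We show that, under a condition met by metric spaces and posets alike, it is enough to move \emph{one} point maximally over the \emph{empty} set. The argument is unaffected by freely added structure.

Throughout, structures are countably infinite, relational, homogeneous and transitive, and their ages have disjoint amalgamation. A structure is \emph{trivial} if its automorphism group is the full symmetric group. The \emph{free fusion} of finitely many structures in disjoint languages is the Fra\"iss\'e limit of the class of finite structures whose reducts lie in the respective ages. We write SIR for stationary independence relation and SWIR for its asymmetric version; the axioms are recalled in Section~\ref{sec:background}.

\begin{definition}\label{def:main}
Let $\ind$ be a SIR.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item It is \emph{monotone} if for all finite $Z$ and all elements $c,c',u,v$ with $c'\equiv_u c$,
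\[
c\ind_u Z,\quad c\ind_Z v\quad\text{and}\quad c'\ind_{Zu}v\qquad\text{imply}\qquad c'\ind_Z v .
\]
\item A \emph{zigzag} is a sequence of elements $c_0,c_1,\dots$ such that $c_0\ne c_1$ and, for $i\geq1$, $c_{i+1}\equiv_{c_i}c_{i-1}$ and $c_{i+1}\ind_{c_i}c_0\dots c_{i-1}$. The relation is \emph{archimedean} if in every zigzag $c_n\ind c_0$ for some $n$.
\end{enumerate}
As in~\cite{Con,BSWY}, a SWIR is \emph{free} if $A\ind_C B$ implies $A\ind_{C'}B$ whenever $(A\cup B)\cap C\subseteq C'\subseteq C$.
\end{definition}

Informally, monotonicity says that tying $c$ more closely to $Z$ cannot make $u$ a shortcut from $c$ to $v$. Free fusions of structures with monotone archimedean SIRs again have such a relation, and the same is true for free SWIRs. So the next theorem covers any finite number of factors of each kind.

\begin{theorem}\label{thm:main}
Let $\bM$ be the free fusion of
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
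\item a structure $\bM_1$ with a monotone archimedean SIR $\ind^1$,
\item a structure $\bM_2$ with a free SWIR $\ind^2$, and
\item $k\geq0$ copies of $(\QQ,<)$.
\end{enumerate}
Then $G=\Aut(\bM)$ is simple, except when $\bM_1$ and $\bM_2$ are both trivial and $k\leq1$.

Outside these exceptions, if $g\in G$ and $a\ind^1 g(a)$ for some element $a$, then every element of $G$ is a product of at most $48$ conjugates of $g$ and $g^{-1}$.
\end{theorem}

Independence defined by shortest paths in an ordered monoid is always monotone. If the monoid is finite and the structure is primitive, it is also archimedean (Example~\ref{ex:metric} and Lemma~\ref{lem:metric}). This gives a statement that needs no classification of the structures involved.

\begin{corollary}\label{cor:metric}
Let $\bM_1$ be nontrivial and primitive, with a SIR given by shortest paths in a finite ordered monoid. Then $\Aut(\bM_1)$ is simple. So is the automorphism group of the free fusion of $\bM_1$ with any finite family of such structures, limits of free amalgamation classes, random tournaments and dense linear orders.
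\end{corollary}

Theorem~\ref{thm:main} contains the simplicity theorems of \cite{Tru,GMR,MacTen,CKT} for the structures named above, those of~\cite{Li2} on ordered structures, and the rational case of~\cite{TenZieb}. The result of~\cite{EHKLZ} on semigroup-valued metric spaces assumes that the semigroup is finite and commutative, that repeated sums of any one distance reach the maximum, and that independence is $1$-supported. We need none of these four assumptions, only condition~(b). In particular the metric spaces with values in $\{1,\dots,n\}^k$, which were left open there, have simple automorphism groups. Further cases are the tournament expansion of the random poset, the generic directed metric spaces of bounded diameter, and all fusions of posets, metric spaces, hypergraphs and orders with one another.

\begin{remark}
It is conjectured in~\cite{EHKLZ} that every nontrivial primitive homogeneous complete graph with finitely many edge labels and trivial algebraic closure has a simple automorphism group. We do not prove this conjecture in full. Corollary~\ref{cor:metric} proves it whenever the graph has a shortest path independence relation. Monotonicity cannot simply be dropped from Theorem~\ref{thm:main}, even for $2$-transitive $\omega$-categorical structures; see Example~\ref{ex:sharp}.
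\end{remark}

The proof has two steps. The first is a form of the theorem of Tent--Ziegler and Li \cite{TenZie,Li}. Section~\ref{sec:proof} includes a short proof along their lines. The terms are defined in Definition~\ref{def:max}.

\begin{theorem}\label{thm:eight}
Let $\bM$ have a SWIR, and let $f\in\Aut(\bM)$ be both R-maximal and L-maximal. Then every element of $\Aut(\bM)$ is a product of at most eight conjugates of $f$ and $f^{-1}$.
\end{theorem}

The second step is the new one, and it occupies Section~\ref{sec:obtain}.

\begin{proposition}\label{prop:six}
Let $\bM$ be as in Theorem~\ref{thm:main} and not one of the exceptions. Let $g\in G$ satisfy $a\ind^1g(a)$ for some $a$. Then some product of at most six conjugates of $g$ and $g^{-1}$ is both R-maximal and L-maximal.
\end{proposition}

\section{Background and definitions}\label{sec:background}

All tuples and parameter sets are finite, and juxtaposition denotes union. We write $x\equiv_Z y$ if some element of the pointwise stabiliser $\Fix(Z)$ maps $x$ to $y$. We put $g^a=a^{-1}ga$ and often write $gx$ for $g(x)$. The following observation will be used repeatedly:
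\begin{equation}\label{eq:conj}
\text{if }(x,y)\equiv_Z(u,gu),\text{ then }g^a(x)=y\text{ for some }a\in\Fix(Z).
\end{equation}

\begin{definition}[\cite{TenZie,Li}]
A \emph{stationary weak independence relation} (SWIR) is an automorphism-invariant ternary relation on finite sets which satisfies the following.
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item (Existence) For all $x,B,C$ there is $x'\equiv_Cx$ with $x'\ind_CB$.
\item (Stationarity) If $x\equiv_Cx'$, $x\ind_CB$ and $x'\ind_CB$, then $x\equiv_{CB}x'$.
\item (Monotonicity and Transitivity) $A\ind_CBD$ if and only if $A\ind_CB$ and $A\ind_{CB}D$.
\item The same three axioms hold with the two sides of $\ind$ interchanged.
\end{enumerate}
A symmetric SWIR is a SIR. We omit the base when it is empty.
\end{definition}

Axiom (iii) and its mirror image will be used without comment. They should not be confused with Definition~\ref{def:main}(a). We also use that $A\ind_CB$ holds if $A\subseteq C$ or $B\subseteq C$, and that, by disjoint amalgamation, $A\ind_CB$ implies $A\cap B\subseteq C$; see \cite[Section~2]{KSW}.

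We regard the factors of a free fusion $\bM$ as its reducts, and write $\equiv^j$ and $\ind^j$ for the notions in the $j$th factor. The fusion has the following property.
\begin{itemize}[leftmargin=2pc]
\item[$(*)$] If tuples $x_j$, one for each factor, satisfy the same equalities over $Z$, then there is a tuple $x$ with $x\equiv_Z^jx_j$ for all $j$.
\end{itemize}
It follows that if each factor has a SWIR, then the conjunction $\ind$ of the relations $\ind^j$ is a SWIR on $\bM$. This is the relation we use on a fusion.

\begin{example}
Free amalgamation gives a free SIR. The random tournament has a free SWIR, in which $A\ind_CB$ means that $a\to b$ for all $a\in A\setminus C$ and $b\in B\setminus C$. On $(\QQ,<)$ we use the SWIR in which $A\ind_CB$ means that $a<b$ whenever $a\in A\setminus C$ and $b\in B\setminus C$ lie in the same interval determined by $C$.
\end{example}

\begin{example}\label{ex:metric}
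Let $(D,+,0,\leq)$ be a partially ordered monoid, not necessarily commutative, with greatest element $\infty$. Let $d\colon M^2\to D$ be invariant under $\Aut(\bM)$, with $d(x,x)=0$ and $d(x,z)\leq d(x,y)+d(y,z)$. A SIR on $\bM$ is \emph{given by shortest paths} if
\[
A\ind_CB\iff d(a,b)=\inf_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)\text{ for all }a\in A,\ b\in B,
\]
where $\inf\emptyset=\infty$.

The bounded rational Urysohn space is an example, with $D=\QQ\cap[0,1]$ and truncated addition. So are the semigroup-valued spaces of~\cite{EHKLZ}. For a directed example, consider finite sets with a function $\delta$ into $\{0,\dots,n\}$ that satisfies the triangle inequality, and for which $\delta(x,y)=\delta(y,x)=0$ holds exactly when $x=y$. On the Fra\"iss\'e limit put $d(x,y)=(\delta(x,y),\delta(y,x))$. For $n=1$ this limit is the random poset.
\end{example}

\begin{lemma}\label{lem:metric}
A SIR given by shortest paths is monotone. It is archimedean if for all $x\ne y$ some multiple of $d(x,y)+d(y,x)$ equals $\infty$. This holds whenever $D$ is finite and $\bM$ is primitive.
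\end{lemma}

\begin{proof}
Let $c,c',u,v,Z$ satisfy the premises of Definition~\ref{def:main}(a). The infimum $m=\inf_{z\in Z}(d(c',z)+d(z,v))$ exists by Existence. For $z\in Z$ we have
\[
d(c',z)\leq d(c',u)+d(u,z)=d(c,u)+d(u,z)=d(c,z).
\]
Since $c\ind_Zv$, it follows that $m\leq d(c,v)\leq d(c',u)+d(u,v)$. Thus $m$ is also the infimum over $Zu$, which is $d(c',v)$. So $c'\ind_Zv$.

In a zigzag, $d(c_0,c_{2n})$ and $d(c_{2n},c_0)$ both equal $e_n=n\bigl(d(c_0,c_1)+d(c_1,c_0)\bigr)$. This gives the second claim. If $D$ is finite, some $e_n$ is idempotent. Then ``$x=y$, or both $d(x,y)\leq e_n$ and $d(y,x)\leq e_n$'' is an invariant equivalence relation, and it relates the distinct points $c_0,c_{2n}$. By primitivity it relates an independent pair, so $e_n=\infty$.
\end{proof}

A zigzag is a \emph{zigzag over $Y$} if $c_{i+1}\ind_{c_i}Yc_0\dots c_{i-1}$ for all $i\geq0$. Any zigzag can be moved to a zigzag over $Y$ by an automorphism on each of its finite initial segments, and it is only such segments that we use. In a zigzag over $Y$ we have $c_i\notin Y$ for $i\geq1$.

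\begin{lemma}\label{lem:zigzag}
If the SIR is archimedean and $(c_i)$ is a zigzag over $Y$, then $c_nc_{n+1}\ind Y$ for all large $n$.
\end{lemma}

\begin{proof}
By induction, $c_1\dots c_n\ind_{c_0}Y$. So $c_n\ind c_0$ gives $c_n\ind Y$. Whenever $c_n\ind Y$, the relation $c_{n+1}\ind_{c_n}Y$ gives $c_nc_{n+1}\ind Y$.
\end{proof}

\begin{definition}\label{def:max}
An automorphism $f$ is \emph{R-maximal} if for every $Y$ and every tuple $x$ there is $u\equiv_Yx$ with $u\ind_Yfu$. It is \emph{L-maximal} if the same holds with $fu\ind_Yu$.
\end{definition}

These are Li's almost R-maximal and almost L-maximal automorphisms. Both properties are invariant under conjugation. If $f$ is R-maximal and $Z\supseteq Y$, we can even find
\begin{equation}\label{eq:strong}
u\equiv_Yx\quad\text{with}\quad u\ind_YZ\,fu .
\end{equation}
Indeed, take $x'\equiv_Yx$ with $x'\ind_YZ$, and apply the definition to $x'$ over $Z$.

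\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $G=\Aut(\bM)$ and define
\[
\phi\colon G^4\to G,\qquad \phi(h_1,\dots,h_4)=(f^{-1})^{h_4}f^{h_3}(f^{-1})^{h_2}f^{h_1}.
\]
We show that $\phi(U)$ is somewhere dense for each nonempty open set $U$. We may take $U=\prod_i h_i\Fix(Z)$. Let $g_4g_3g_2g_1$ be the above product at $(h_1,\dots,h_4)$. Thus $g_1,g_2^{-1},g_3,g_4^{-1}$ are conjugates of $f$.

Choose $X_2$ so large that $X_2$, $X_1=g_2^{-1}X_2$ and $X_3=g_3X_2$ all contain $Z$. After conjugating $g_1$ by an element of $\Fix(X_1)$ and $g_4$ by an element of $\Fix(X_3)$, we may assume that $X_0=g_1^{-1}X_1$ and $X_4=g_4X_3$ satisfy
\[
X_0\ind_{X_1}X_2\quad\text{and}\quad X_4\ind_{X_3}X_2 .
\]
Let $w\in G$ agree with $g_4g_3g_2g_1$ on $X_0$, let $x_0$ be a tuple, and put $x_4=wx_0$. It suffices to find $x_1,x_2,x_3$ and $a_i\in\Fix(X_{i-1}X_i)$ with $g_i^{a_i}x_{i-1}=x_i$ for $i=1,\dots,4$.

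Since $g_1$ is L-maximal, there is $u\equiv_{X_0X_1}x_0$ with $g_1u\ind_{X_0X_1}u$. Choose $x_1$ such that $(x_0,x_1)\equiv_{X_0X_1}(u,g_1u)$ and $x_1\ind_{X_0X_1x_0}X_2$. Then $x_1\ind_{X_0X_1}X_2$, and hence $x_1\ind_{X_1}X_2$. The element $a_1$ exists by \eqref{eq:conj}. The same argument for $g_4^{-1}$ gives $a_4$ and $x_3$ with $x_3\ind_{X_3}X_2$.

The tuples $g_2x_1$ and $g_3^{-1}x_3$ have the same type over $X_2$. Let $x_2$ realise this type, with $x_2\ind_{X_2}X_1X_3x_1x_3$. By \eqref{eq:strong} for $g_2^{-1}$, there is $v\equiv_{X_2}x_2$ with
\[
v\ind_{X_2}X_1\cup g_2X_2\cup g_2^{-1}v .
\]
Then $g_2^{-1}v\ind_{X_1}X_2$. Two applications of Stationarity give first $g_2^{-1}v\equiv_{X_1X_2}x_1$ and then $(g_2^{-1}v,v)\equiv_{X_1X_2}(x_1,x_2)$. This yields $a_2$, and $a_3$ is found in the same way.

Consequently preimages of nowhere dense sets under $\phi$ are nowhere dense, so $\phi(G^4)$ is not meagre. This set is analytic and invariant under conjugation. The group $G$ has a dense conjugacy class: given $x\equiv y$ and $x'\equiv y'$, move $xy$ so that $xy\ind x'y'$; then $xx'\equiv yy'$ by Stationarity. By the topological zero-one law \cite[8.46]{Kec}, $\phi(G^4)$ is comeagre. So every element of $G$ is a product of two of its members.
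\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the exceptional cases $G$ is the full symmetric group or $\Aut(\QQ,<)$, and neither is simple. In all other cases the bound $48$ follows from Theorem~\ref{thm:eight} and Proposition~\ref{prop:six}.

Now let $h\in G$ and $c_1=h(c_0)\ne c_0$. Continue the sequence in $\bM$ so that $c_{i+1}\equiv_{c_i}c_{i-1}$ and $c_{i+1}\ind_{c_i}c_0\dots c_{i-1}$. This is a zigzag in $\bM_1$, so $c_0\ind^1c_n$ for some $n$. Each $c_{i+1}$ is the image of $c_i$ under a conjugate of $h$ or $h^{-1}$. Hence a product $g$ of $n$ such conjugates satisfies $c_0\ind^1g(c_0)$, and the normal closure of $h$ is $G$.
\end{proof}

If $\bM_1$ has only finitely many $2$-types, then $n$ can be chosen independently of $h$. In that case every element of $G$ is a product of a bounded number of conjugates of any nontrivial element and its inverse.

\section{Obtaining maximal automorphisms}\label{sec:obtain}

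We prove Proposition~\ref{prop:six} in four stages.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item Propagate the independence of one pair $a,ga$ to all types over all finite sets.
\item Obtain a product of two conjugates that is maximal with respect to $\bM_1$.
\item Obtain a commutator without fixed points.
\item Combine these two automorphisms.
\end{enumerate}

Until the end of the proof of Proposition~\ref{prop:spread} we work in $\bM_1$ alone and drop the superscript $1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $c,u$ are elements and $c\ind u$, then $c\ind_Zu$ for all $Z$.
\item If $\bM_1$ is nontrivial and $u\notin Z$, then some element $c\notin Zu$ is not independent from $u$ over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an element $c_0\ind Zu$. Then $c_0\equiv_uc$, $c_0\ind_uZ$ and $c_0\ind_Zu$. Since $c\ind_{Zu}u$, we may apply Definition~\ref{def:main}(a) with $v=u$.

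(b) Suppose not, and take $u'\equiv_Zu$ with $u'\ne u$. By Stationarity, $(c,u)\equiv(c,u')$ for all $c\notin Zuu'$, and this also holds for $c\in Z$. Let $b\ne b'$ be arbitrary. Take a zigzag over $\{b\}$ with $c_0=b'$ and $(c_0,c_1)\equiv(u,u')$. It avoids $b$, so $(b,c_i)\equiv(b,c_{i+1})$ for all $i$. Lemma~\ref{lem:zigzag} now gives $b\ind b'$. By (a) and induction on $|Y|$, we get $b\ind Y$ whenever $b\notin Y$. Hence $\Fix(Y)$ is transitive on the complement of $Y$ for every $Y$, and $\bM_1$ is trivial.
\end{proof}

The next proposition is the heart of the paper. For the bounded Urysohn space, the idea of starting from one point moved by the maximal distance is due to Tent and Ziegler~\cite{TenZieb}. Our proof makes no numerical estimates. It carries independence along one zigzag away from $a$, and along a second zigzag towards the given type, and nothing is lost at any step.

\begin{proposition}\label{prop:spread}
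Let $g\in\Aut(\bM_1)$ and suppose that $a\ind ga$ for some $a$. Let $c,u\notin Z$ be distinct elements. Then for every $Y\supseteq Z$ there is $(c^*,u^*)\equiv_Z(c,u)$ such that
\[
c^*u^*\ind_ZY\qquad\text{and}\qquad c^*\ind_ZY\,gu^* .
\]
\end{proposition}

\begin{proof}
Fix $Z$. Call a pair $(c,u)$ \emph{$g$-good} if the conclusion holds for it, for all $Y$. The hypothesis on $g$ also holds for $g^{-1}$, so each claim below applies to both.

\medskip\noindent
{\bf Claim 1.} \emph{If $(c,u)$ is $g$-good, then $(u,c)$ is $g^{-1}$-good.}

Given $Y$, take $(c^*,u^*)$ for the set $Y\cup gY\cup g^{-1}Y$. Then $c^*\ind_{Y\cup gY}gu^*$. Applying $g^{-1}$ and symmetry, we get $u^*\ind_{g^{-1}Y\cup Y}g^{-1}c^*$. Since $u^*\ind_Zg^{-1}Y\cup Y$, it follows that $u^*\ind_ZY\,g^{-1}c^*$.

\medskip\noindent
{\bf Claim 2.} \emph{If $e\equiv_uc$, $e\ind_uZ$ and $(e,u)$ is $g$-good, then $(c,u)$ is $g$-good.}

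Given $Y$, take $(e^*,u^*)$ as in the definition. From $e^*\ind_{u^*}Z$ and $e^*u^*\ind_ZY$ we get $e^*\ind_{u^*}Y$. Also $e^*\ind_Ygu^*$. Choose $c^*$ with $(c^*,u^*)\equiv_Z(c,u)$ and $c^*\ind_{Zu^*}Y\,gu^*$. Then $c^*\equiv_{u^*}e^*$ and $c^*\ind_{Yu^*}gu^*$. As the SIR is monotone, $c^*\ind_Ygu^*$. Moreover $c^*u^*\ind_ZY$, and so $c^*\ind_ZY\,gu^*$.

\medskip\noindent
{\bf Claim 3.} \emph{If $cu\ind Z$, then $(c,u)$ is $g$-good.}

Given $Y$, build a zigzag over $Y$ with $c_0=a$ and $(c_1,c_0)\equiv(c,u)$, such that in addition $c_{i+1}\ind_{c_i}gc_i\,g^{-1}c_i$ for all $i$. We show by induction that
\begin{equation}\label{eq:out}
c_{i+1}\ind g^{\varepsilon}c_i,\qquad\text{where }\varepsilon=(-1)^i .
\end{equation}
For $i=0$ this follows from $c_1\ind_aga$ and $a\ind ga$. For $i\geq1$, the induction hypothesis $c_i\ind g^{-\varepsilon}c_{i-1}$ gives $c_{i-1}\ind g^{\varepsilon}c_i$. We also have $c_{i+1}\equiv_{c_i}c_{i-1}$ and $c_{i+1}\ind_{c_i}g^{\varepsilon}c_i$. So Definition~\ref{def:main}(a), over the empty set, gives \eqref{eq:out}.

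Let $i$ be even and large. Then $(c_{i+1},c_i)\equiv(c,u)$, and $c_{i+1}c_i\ind Y$ by Lemma~\ref{lem:zigzag}. Hence $(c_{i+1},c_i)\equiv_Z(c,u)$ and $c_{i+1}c_i\ind_ZY$. By \eqref{eq:out} and Lemma~\ref{lem:basic}(a) we have $c_{i+1}\ind_Ygc_i$. So the pair $(c_{i+1},c_i)$ is as required.

\medskip
Now let $(c,u)$ be arbitrary. Take a zigzag over $Z$ with $c_0=u$ and $c_1\equiv_uc$. By Lemma~\ref{lem:zigzag} and Claim~3, for large $i$ the pair $(c_{i+1},c_i)$ is good for both $g$ and $g^{-1}$. If $(c_{i+1},c_i)$ has this property and $i\geq1$, then so does $(c_{i-1},c_i)$ by Claim~2, and so does $(c_i,c_{i-1})$ by Claim~1. By downward induction $(c_1,u)$ is $g$-good. One more application of Claim~2 finishes the proof.
\end{proof}

We return to the fusion $\bM$. From now on $g\in G$ satisfies $a\ind^1ga$ for some $a$, and $\bM$ is not one of the exceptions. The conclusion of Proposition~\ref{prop:spread} is forced by the $\bM_1$-type of $u^*$ over a finite set, and for this reason it passes to $\bM$.

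\begin{corollary}\label{cor:spread}
If $c,u\notin Z$ are distinct elements, then there is $(c',u')\equiv_Z(c,u)$ in $\bM$ with $c'\ind^1_Zgu'$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:spread} in $\bM_1$ with $Y=Z\cup g^{-1}Z$. The element $u^*$ lies outside $Y'=Y\cup\{c^*,g^{-1}c^*\}$. By $(*)$ there is $u'$ with $u'\equiv^1_{Y'}u^*$ and $u'\equiv_Zu$. Then $gu'\equiv^1_{Zc^*}gu^*$, so $c^*\ind^1_Zgu'$. Also $(c^*,u')\equiv^1_Z(c,u)$. Since $c^*\notin Z\cup\{u',gu'\}$, property $(*)$ gives an element $c'$ which has the $\bM_1$-type of $c^*$ over this set and satisfies $(c',u')\equiv_Z(c,u)$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $Z$ and every element $u\notin Z$, there is $u'\equiv_Zu$ with $gu'\neq u'$.
\end{lemma}

\begin{proof}
\emph{Case I: $\bM_1$ is nontrivial.} Take $c$ as in Lemma~\ref{lem:basic}(b) and apply Corollary~\ref{cor:spread}. In $\bM_1$, the element $c'$ is independent over $Z$ from $gu'$ but not from $u'$.

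\medskip
\emph{Case II: $\bM_2$ is nontrivial.} We adapt an argument from~\cite{MacTen}. Let $m\geq2$ be least such that $\Aut(\bM_2)$ is not $m$-transitive. Then there is an $\bM_2$-type $\sigma$ of tuples $(e,b)$ of distinct elements, with $e$ of length $m-1$, for which $e\ind^2b$ fails. If $(e,b)$ realises $\sigma$ and $e\ind^2gb$, then $g$ moves an entry of $e$.

Put $Z'=Z\cup g^{-1}Z$ and let $b$ be moved by $g$. Choose $e$ such that $(e,b)$ realises $\sigma$ and $e\ind^2_bZ'gb$. By freeness, $e\ind^2(Z'gb)\setminus\{b\}$. So $g$ moves an entry of $e$, and this entry lies outside $Z'$. Repeating the argument with this entry in place of $b$, we find a moved element, again called $b$, with $b\ind^2Z'$. In particular $b,gb\notin Z$.

Let $e$ consist of $m-1$ distinct realisations of the type of $u$ over $Z$. By the choice of $m$, there is $b'$ such that $(e,b')$ realises $\sigma$ and $b'\ind^2_eZ$. By freeness $b'\ind^2Z$, so $b'\equiv^2_Zb$. Using $(*)$, we therefore find $e'\equiv_Ze$ such that $(e',b)$ realises $\sigma$ and $e'\ind^2_{Zb}gb$. By freeness $e'\ind^2gb$. So $g$ moves an entry of $e'$.

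\medskip
\emph{Case III: $\bM_1$ and $\bM_2$ are trivial, and $k\geq2$.} If $g$ moves $b$, then in each of the orders it moves every point strictly between $b$ and $gb$. So $g$ moves all points of some $<_1$-interval. By $(*)$ it moves a point in each $<_2$-interval. Hence each $<_2$-interval has a subinterval consisting of moved points. The claim follows from $(*)$.
\end{proof}

Say that $f\in G$ is \emph{$\bM_1$-maximal} if for every $Y$ and every tuple $x$ there is $u\equiv_Yx$ in $\bM$ with $u\ind^1_Yfu$. As in \eqref{eq:strong}, we can then require $u\ind^1_YZ\,fu$ for any given $Z\supseteq Y$.

\begin{lemma}\label{lem:two}
Some product of two conjugates of $g$ is $\bM_1$-maximal.
\end{lemma}

\begin{proof}
We first treat single elements. Fix $Y$ and an element $x\notin Y$. Consider the set of pairs $(h_1,h_2)\in G^2$ for which $f=g^{h_2}g^{h_1}$ satisfies $u\ind^1_Yfu$ for some $u\equiv_Yx$. This set is open, and we show that it is dense.

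Let $g_1,g_2$ be conjugates of $g$ and let $Z\supseteq Y$. By Lemma~\ref{lem:dense} there is $x_0\equiv_Yx$ with $x_0\ind_YZ\cup g_1^{-1}Z$ and $x_1=g_1x_0\ne x_0$. Then $x_0,x_1\notin Z$. By Corollary~\ref{cor:spread} for $g_2$, there is $b\in\Fix(Z)$ with $bx_0\ind^1_Zg_2bx_1$. Thus $x_0\ind^1_Zg_2^bg_1x_0$, and hence $x_0\ind^1_Yg_2^bg_1x_0$. This proves density. By the Baire category theorem, some $f=g^{h_2}g^{h_1}$ satisfies the definition for all single elements; the case $x\in Y$ is trivial.

We pass to tuples by induction, as in~\cite{TenZie}. Let $x=(x',x'')$, where $x''$ is an element, and put $Z=Y\cup fY$. Choose $u'\equiv_Yx'$ with $u'\ind^1_YZ\,fu'$. Then choose $u''$ with $(u',u'')\equiv_Yx$ and
\[
u''\ind^1_{Yu'}Z\cup fu'\cup f^{-1}(Zu')\cup fu'' .
\]
Applying $f$ gives $fu''\ind^1_{f(Yu')}Zu'$, so $u'\ind^1_{Z\,fu'}fu''$ by symmetry. It follows that $u'\ind^1_Yfu'fu''$. Together with $u''\ind^1_{Yu'}fu'fu''$, this gives $u'u''\ind^1_Yfu'fu''$.
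\end{proof}

\begin{lemma}[cf.~\cite{MacTen}]\label{lem:fpf}
Some commutator $g^{-1}h^{-1}gh$ has no fixed point.
\end{lemma}

\begin{proof}
We build $h$ by back-and-forth, keeping $h(gx)\ne g(hx)$ whenever both sides are defined. To add a point to the domain, send it to a point of the right type which is moved by $g$ and lies outside $g(\ran h)\cup g^{-1}(\ran h)$. Such a point exists by Lemma~\ref{lem:dense}. To add a point to the range, choose a preimage which is moved by $g$ and lies outside $g(\dom h)\cup g^{-1}(\dom h)$. Both steps preserve the condition.
\end{proof}

\begin{lemma}\label{lem:order}
Let $t\in\Aut(\QQ,<)$ have no fixed point, and suppose that $z<tz$ for arbitrarily small $z$. Let $Y\cup tY\subseteq Z$, and let $x$ be a tuple of distinct elements outside $Y$. Then there is $w\equiv_Yx$ with $w\ind_YZ\cup t^{-1}Z$ and $w\ind_Ztw$. Every tuple sufficiently close to $w$ has the same properties.
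\end{lemma}

\begin{proof}
Attach each entry of $x$ to the largest $y\in Y\cup\{-\infty\}$ below it. The first independence says that the entries of $w$ attached to $y$ lie between $y$ and the next point of $Z\cup t^{-1}Z$. Their images then lie between $ty$ and the next point of $Z$, where $t(-\infty)=-\infty$. So the second independence says that the entries attached to $ty$, if there are any, lie below the images of the entries attached to $y$.

Since $t$ has no finite orbits, we can list $Y$ so that $y$ precedes $ty$ whenever both are in $Y$. Place the entries in this order, each group sufficiently close to its point of $Y$. Place the entries attached to $-\infty$ in an interval $(z,tz)$ with $z<tz$, below $Z\cup t^{-1}Z$. All the inequalities involved are strict and $t$ is continuous, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Let $f_1$ be given by Lemma~\ref{lem:two} and $g_0$ by Lemma~\ref{lem:fpf}. Each is a product of two conjugates of $g^{\pm1}$. We show that
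\[
f=(g_0^{-1})^{h_3}\,g_0^{h_2}\,f_1^{h_1}
\]
is R-maximal for comeagrely many $(h_1,h_2,h_3)\in G^3$. Interchanging the sides of $\ind$ gives a relation of the same kind, with the orders reversed. So $f$ is also L-maximal for comeagrely many triples, and the proposition follows.

For fixed $Y$ and $x$, the requirement in Definition~\ref{def:max} is an open condition on $(h_1,h_2,h_3)$. We must show that it is dense. Let $t_1,t_2,t_3$ be conjugates of $f_1,g_0,g_0^{-1}$ respectively. Put $Y_0=Y$ and $Y_i=t_iY_{i-1}$, and let $Z$ contain all the $Y_i$. Conjugating the $t_i$ by elements of $\Fix(Z)$ does not change the image $Y_3\subseteq Z$ of $Y$. So we may assume that the entries of $x$ are distinct and lie outside $Y$, provided that we find $a_i\in\Fix(Z)$ and $x_0\equiv_Yx$ with
\begin{equation}\label{eq:goal}
x_0\ind_YZ\cup t_3^{a_3}t_2^{a_2}t_1^{a_1}x_0 .
\end{equation}

Let $q_0$ be the type of $x$ over $Y_0$, and let $q_i=t_iq_{i-1}$. As $g_0$ has no fixed point, for each of the $k$ orders there is $i\in\{2,3\}$ such that $t_i$ increases arbitrarily small points. Assign the order to such an $i$. We choose realisations $u_i$ of $q_{i-1}$, for $i=1,2,3$, with
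\[
u_i\ind_{Y_{i-1}}Z\cup t_i^{-1}Z
\]
and with the following further properties:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $u_1\ind^1_Zt_1u_1$;
\item $u_i$ and $t_iu_i$ are disjoint for $i=2,3$;
\item $u_i\ind_Zt_iu_i$ in each order assigned to $i$.
\end{enumerate}
Property (i) can be arranged because $t_1$ is $\bM_1$-maximal. By Lemma~\ref{lem:order}, property (iii) holds as soon as the entries of $u_i$ lie in suitable intervals. By $(*)$ we can choose these entries one at a time, inside those intervals and with the required types in the other factors, avoiding the images and preimages under $t_i$ of the earlier entries. Since $t_i$ has no fixed point, this gives (ii).

We have $t_iu_i\ind_{Y_i}Z$, so $t_iu_i\equiv_Zu_{i+1}$ for $i=1,2$ by Stationarity. Put $x_3=t_3u_3$ and $x_2=u_3$. Then choose $x_1$ and $x_0$, in this order, so that
\[
(x_{i-1},x_i)\equiv_Z(u_i,t_iu_i)\quad\text{and}\quad x_{i-1}\ind_{Zx_i}x_{i+1}\dots x_3\qquad(i=2,1).
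\]
By \eqref{eq:conj} there are $a_i\in\Fix(Z)$ with $t_i^{a_i}x_{i-1}=x_i$ for $i=1,2,3$.

We check that $x_0\ind_Zx_3$ in each factor. In any factor, $x_{i-1}\ind_Zx_i$ implies $x_{i-1}\ind_Zx_3$, and $x_j\ind_Zx_3$ implies $x_{j-1}\ind_Zx_3$. So (i) settles $\bM_1$, and (iii) settles the orders. In $\bM_2$ we have $x_1\ind^2_{Zx_2}x_3$, and $x_2$ is disjoint from $x_1x_3$ by (ii). Freeness gives $x_1\ind^2_Zx_3$, and hence $x_0\ind^2_Zx_3$.

Finally $x_0\equiv_Zu_1$, so $x_0\equiv_Yx$ and $x_0\ind_YZ$. This proves \eqref{eq:goal}.
\end{proof}

We end by showing that an archimedean SIR alone does not imply simplicity.

\begin{example}\label{ex:sharp}
Consider finite sets carrying, for each $r\geq2$, a metric $d_r$ with values in $\{0,\dots,r\}$ on their $r$-element subsets. To amalgamate $B$ and $C$ over $A$, use shortest paths, truncated at $r$, between $r$-subsets of $B$ and $r$-subsets of $C$. Put each remaining $r$-subset at distance $r$ from all others. This amalgam defines a SIR on the Fra\"iss\'e limit $\mathbf N$. The structure $\mathbf N$ is $\omega$-categorical and $2$-transitive, so the SIR is archimedean.

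The automorphisms $g$ with $\sup_r\sup_sd_r(s,gs)<\infty$ form a normal subgroup. It is proper: in a back-and-forth construction we can, for each $r$, send some $r$-set to an independent copy, which is at distance $r$.

To see that it is nontrivial, start with a map sending one point to another, and extend it by back-and-forth, keeping $d_r(s,ps)\leq1$ for all $r$ and $s$. Suppose that $p\colon A\to B$ has this property and $x\notin A$. Extend $p$ by sending $x$ to a new point $y$, and give $By$ the structure of $Ax$. Let $P$ and $Q$ be the spaces of $r$-subsets of $ABx$ and $By$. Glue them along their common part, and join $s$ to $ps$ by an edge of length $1$ whenever $x\in s\subseteq Ax$.

A path can pass from $\alpha\in P$ to $ps\in Q$ only at a cost $c\in\{0,1\}$, and then $d_P(\alpha,s)\leq1-c$. Take two such crossings $(\alpha,ps,c)$ and $(\alpha',ps',c')$. If $c=c'=0$, then $d_P(\alpha,\alpha')=d_Q(ps,ps')$. Otherwise these two distances differ by at most $2-c-c'\leq c+c'$. So the path metric, truncated at $r$, extends the metrics of $P$ and $Q$. Putting the remaining $r$-subsets of $ABxy$ at distance $r$ from all others, we obtain a structure that embeds in $\mathbf N$ over $ABx$. This extends $p$ to $x$, and the step for $p^{-1}$ is the same. Hence $\Aut(\mathbf N)$ is not simple.
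\end{example}

\begin{thebibliography}{99}

\bibitem{BSWY}
Thomas Bernert, Rob Sullivan, Jeroen Winkel, Shujie Yang.
\newblock Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers.
\newblock arXiv:2603.27890, 2026.

\bibitem{CKT}
Filippo Calderoni, Aleksandra Kwiatkowska, Katrin Tent.
\newblock Simplicity of the automorphism groups of order and tournament expansions of homogeneous structures.
\newblock {\em J. Algebra} 580 (2021), 43--62.

\bibitem{Con}
Gabriel Conant.
\newblock An axiomatic approach to free amalgamation.
\newblock {\em J. Symb. Log.} 82 (2017), 648--671.

\bibitem{EHKLZ}
David M. Evans, Jan Hubi\v{c}ka, Mat\v{e}j Kone\v{c}n\'y, Yibei Li, Martin Ziegler.
\newblock Simplicity of the automorphism groups of generalised metric spaces.
\newblock {\em J. Algebra} 584 (2021), 163--179.

\bibitem{GMR}
A. M. W. Glass, Stephen H. McCleary, Matatyahu Rubin.
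\newblock Automorphism groups of countable highly homogeneous partially ordered sets.
\newblock {\em Math. Z.} 214 (1993), 55--66.

\bibitem{Hig}
Graham Higman.
\newblock On infinite simple permutation groups.
\newblock {\em Publ. Math. Debrecen} 3 (1954), 221--226.

\bibitem{Kec}
Alexander S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{KSW}
Aleksandra Kwiatkowska, Rob Sullivan, Jeroen Winkel.
\newblock Group-extensive embeddings into Fra\"iss\'e structures and stationary weak independence relations.
\newblock arXiv:2508.06370, 2025.

\bibitem{Las}
Daniel Lascar.
\newblock Les automorphismes d'un ensemble fortement minimal.
\newblock {\em J. Symb. Log.} 57 (1992), 238--251.

\bibitem{Li}
Yibei Li.
\newblock Automorphism groups of homogeneous structures with stationary weak independence relations.
\newblock arXiv:1911.08540, 2019.

\bibitem{Li2}
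Yibei Li.
\newblock Automorphism groups of linearly ordered homogeneous structures.
\newblock Preprint, 2020.

\bibitem{MacTen}
Dugald Macpherson, Katrin Tent.
\newblock Simplicity of some automorphism groups.
\newblock {\em J. Algebra} 342 (2011), 40--52.

\bibitem{TenZie}
Katrin Tent, Martin Ziegler.
\newblock On the isometry group of the Urysohn space.
\newblock {\em J. Lond. Math. Soc.} 87 (2013), 289--303.

\bibitem{TenZieb}
Katrin Tent, Martin Ziegler.
\newblock The isometry group of the bounded Urysohn space is simple.
\newblock {\em Bull. Lond. Math. Soc.} 45 (2013), 1026--1030.

\bibitem{Tru}
John K. Truss.
\newblock The group of the countable universal graph.
\newblock {\em Math. Proc. Cambridge Philos. Soc.} 98 (1985), 213--245.

\end{thebibliography}
\end{document}
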